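\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\EXP}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\mathe}{\mathrm{e}}
\newcommand{\mathd}{\mathrm{d}}
\newcommand{\hill}{\widehat{\gamma}}
\newcommand{\hk}{\widehat{k}_n}
\newcommand{\env}{\overline{\eta}}
\newcommand{\zbar}{\overline{z}_\delta}

\title{Adaptive Hill estimation: an elementary proof\\ of the oracle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
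Boucheron and Thomas showed that the Hill estimator, tuned by Lepski's method,
satisfies an oracle inequality and attains the optimal adaptive rate. Their
proof rests on Talagrand's concentration inequality for the exponential
distribution and on chaining. We give a short proof that uses neither. The Hill
estimators are compared, path by path, with the running means of a single
exponential sample, and these are controlled by the maximal inequality for
non-negative supermartingales. The selection rule and the assumptions are
unchanged. The conclusion is slightly stronger: the failure probability drops
from $4\delta$ to $2\delta$ and the remainder term disappears.
\end{abstract}

\section{Introduction}

Extrapolation beyond the range of a heavy-tailed sample is governed by one
number. If the sampling distribution $F$ satisfies
$(1-F(ts))/(1-F(t))\to s^{-1/\gamma}$ as $t\to\infty$ for every $s>0$, that
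number is the \emph{extreme value index} $\gamma>0$. Given the order statistics
$X_{(1)}\geq\ldots\geq X_{(n)}$ of $n$ independent observations from $F$, the
estimators of \citet{Hill75} are
\[
  \hill(k)=\frac1k\sum_{j=1}^k\ln\frac{X_{(j)}}{X_{(k+1)}}
          =\frac1k\sum_{j=1}^k j\ln\frac{X_{(j)}}{X_{(j+1)}}\,,
  \qquad 1\leq k<n\,.
\]
Increasing $k$ reduces the fluctuations, which are of order $\gamma/\sqrt k$,
but brings in observations for which the Pareto approximation is poorer. The
best compromise depends on $F$, so $k$ has to be learned from the data
\citep[see, among others,][]{HW85,DK98,GS08,CK15,LST25}.

\citet{BT15} select $k$ by a version of the method of \citet{Lep90}. Their main
result (Theorem~3.8 in their paper) is a non-asymptotic oracle inequality that
requires no second-order regular variation. When the departure from the Pareto
model is bounded by a power $t^\rho$ with unknown $\rho<0$, it yields the rate
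$(\ln\ln n/n)^{|\rho|/(1+2|\rho|)}$, which matches the lower bound of
\citet{CK15}.

The original proof, the only one we know of, centres each Hill estimator at its
conditional expectation given an intermediate order statistic. It bounds the
gradients of the increments of the Hill process, applies the concentration
inequality of \citet{Tal91} in the form given by \citet{BL97}, chains within
dyadic blocks of indices, and applies concentration again to the resulting
maxima. A direct Chernoff bound is considered and set aside
\citep[Remark~3.6]{BT15}, because it only locates the estimator up to a term
that may be as large as the bias.

Our starting point is that the oracle inequality can afford this term. Its
benchmark index is defined through an envelope of the bias, and the same
envelope bounds, path by path, the distance between the Hill estimators and the
running means of an exponential sample. There is therefore no need to centre.
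What remains is a question about one random walk, whose law does not depend on
$F$, and a union bound over $2\lfloor\log_2 n\rfloor$ exponential
supermartingales settles it. Each of these tools is classical. The contribution
of this note is to show that they suffice for the full theorem, constants
included. The concentration inequality for the centred Hill process
\citep[Theorem~3.3]{BT15}, which has its own interest, is neither used nor
reproved.

Section~\ref{sec:tools} presents the tools and the related work.
Section~\ref{sec:main} states a uniform deviation inequality
(Proposition~\ref{prp:band}), the oracle inequality (Theorem~\ref{thm:main})
and the adaptive rate (Corollary~\ref{cor:rate}). Section~\ref{sec:proofs}
contains the proofs.

\section{Setting, notation and tools}
\label{sec:tools}

Throughout, $n>1000$ and $0<\delta<1/4$. We write
\[
  x=\ln\frac{2\log_2 n}{\delta}
  \qquad\text{and}\qquad
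  k^\delta=k+\sqrt{2k\ln(1/\delta)}+2\ln(1/\delta)\,.
\]
The superscript in $k^\delta$ is a label, not an exponent.

\subsection{The Hill estimator as a perturbed running mean}

Let $U(t)=\inf\{y: F(y)\geq 1-1/t\}$, $t>1$, be the tail quantile function. We
make the same standing assumption as \citet{BT15}.

\begin{dfn}[von Mises condition]\label{dfn:vm}
There are constants $c,\gamma>0$ and a bounded measurable function $\eta$ on
$[1,\infty)$, tending to $0$ at infinity, such that
\[
  U(t)=c\,t^\gamma\exp\Big(\int_1^t\frac{\eta(s)}{s}\,\mathd s\Big)
  \qquad\text{for all }t>1\,.
\]
The non-increasing envelope of $\eta$ is $\env(t)=\sup_{s\geq t}|\eta(s)|$.
\end{dfn}

Let $Y_{(1)}\geq\ldots\geq Y_{(n)}$ be the order statistics of $n$ independent
standard exponential variables, and let $Y_{(n+1)}=0$. By the quantile
transform, we may assume that $X_{(j)}=U(\mathe^{Y_{(j)}})$ for all $j\leq n$.
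The representation of \citet{Ren53} states that the variables
\[
  E_j=j\,(Y_{(j)}-Y_{(j+1)})\,,\qquad 1\leq j\leq n\,,
\]
are independent and standard exponential. Set $S_i=E_1+\dots+E_i$ and $S_0=0$.

\begin{lem}\label{lem:compare}
For all $1\leq i\leq k<n$,
\[
  \Big|\hill(i)-\gamma\frac{S_i}{i}\Big|
  \leq\env\big(\mathe^{Y_{(k+1)}}\big)\frac{S_i}{i}\,.
\]
\end{lem}

Comparisons of this kind underlie the textbook proof of consistency of the Hill
estimator \citep[Section~3.2]{dHF06}. Versions that are valid without the von
Mises condition are used, one index at a time, by \citet{LST25} and by
\citet[Section~2]{GPZ26}.

\subsection{Lepski's method and the choice of the index}

Lepski's method retains an index $k$ when $\hill(k)$ agrees with each of its
predecessors $\hill(i)$ up to a multiple of $1/\sqrt i$. Its analysis requires a
bound on $\sqrt i\,|\hill(i)-\gamma|$ that holds simultaneously for all $i$
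below a benchmark index. A union bound over all these indices costs a factor
$\sqrt{\ln n}$, whereas the optimal rate only allows $\sqrt{\ln\ln n}$. This is
the difficulty that any proof has to overcome.

\citet[Lemma~1]{DK98}, from whom the rule studied here descends, obtain the
order $\sqrt{\ln\ln n}$ asymptotically. \citet{CK15} work with another family
of estimators, based on exceedance counts. The work closest to ours is that of
\citet{LST25}, who combine gamma quantiles with a union bound over a grid of
about $\ln n$ indices. Their guarantees cover all regularly varying tails, but
they concern a different rule, confined to the grid, and the rate they state
under the von Mises condition is
$\sqrt{\ln\ln n}\;n^{-|\rho|/(1+2|\rho|)}$. We also use a union bound with about
$\ln n$ terms, but we take it over the parameter of the Chernoff bound. Every
index is then covered, and the rule does not have to be modified.

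\subsection{Deviation inequalities for exponential samples}

The inequality of \citet{Vil39} states that a non-negative supermartingale
$(M_i)_{0\leq i\leq n}$ with $M_0=1$ satisfies
\begin{equation}\label{eq:ville}
  \PROB\Big\{\max_{i\leq n}M_i\geq a\Big\}\leq\frac1a\qquad\text{for all }a>0\,.
\end{equation}
Indeed, if $\tau$ is the first time at which $M_i\geq a$, optional stopping
gives $a\PROB\{\tau\leq n\}\leq\EXP M_{\tau\wedge n}\leq1$. Applying
\eqref{eq:ville} along a geometric grid of exponential supermartingales is an
idea that goes back to \citet{DR67}; \citet{HRMS21} develop it under the name of
stitching. We only need its simplest finite-horizon form.

\begin{lem}\label{lem:walk}
With probability at least $1-\delta$, for all integers $i$ with
$2x\leq i\leq n$,
\[
  \Big|\frac{S_i}{i}-1\Big|\leq\frac34\sqrt{\frac{8x}{i}}\,.
\]
\end{lem}

The second inequality locates the intermediate order statistic. It is also used
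by \citet{BT15}. We derive it from the Chernoff bound for a binomial count, as
\citet{GPZ26} do for a similar estimate.

\begin{lem}\label{lem:threshold}
If $k\geq1$ and $k^\delta\leq n$, then $\mathe^{Y_{(k+1)}}\geq n/k^\delta$ with
probability at least $1-\delta$.
\end{lem}

\section{Main results}
\label{sec:main}

All statements below are made under the von Mises condition
(Definition~\ref{dfn:vm}).

\subsection{A uniform deviation inequality for the Hill estimators}

The three lemmas combine into a band centred at $\gamma$ itself.

\begin{prp}\label{prp:band}
Let $r>0$, and let $\ell,k$ be integers such that $2x\leq\ell\leq k$,
$k^\delta\leq n$ and $\sqrt k\,\env(n/k^\delta)\leq\gamma r$. Put
\[
  w=r+\frac34\Big(1+\frac{r}{\sqrt\ell}\Big)\sqrt{8x}\,.
\]
Then, with probability at least $1-2\delta$,
\[
  |\hill(i)-\gamma|\leq\frac{\gamma w}{\sqrt i}
  \qquad\text{for all }i\in\{\ell,\ldots,k\}\,.
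\]
\end{prp}

\subsection{The oracle inequality}

We keep the tuning of \citet[Section~3.2]{BT15}:
\begin{gather*}
  r_n=\sqrt{2\ln\ln n}\,,\qquad
  \ell_n=\lceil c_2\ln n\rceil\,,\qquad
  \xi_n=c_1\sqrt{\ln\log_2 n}+c_1'\,,\\
  \zbar=\Big(1+\frac{3r_n}{\sqrt{\ell_n}}\Big)
        \Big(\xi_n+\sqrt{8\ln(2/\delta)}+\frac{\ln(2/\delta)}{\sqrt{\ell_n}}\Big)\,,
  \qquad r_n(\delta)=10\,(r_n+\zbar)\,.
\end{gather*}
Their analysis provides the values $c_1=4$ and $c_1'=34$. We allow any
$c_1\geq\sqrt8$ and $c_1'\geq0$. As in their paper, $c_2$ is a constant large
enough to ensure that
\begin{equation}\label{eq:calib}
  r_n+\zbar\leq\tfrac{9}{10}\sqrt{c_2\ln n}\,;
\end{equation}
explicit values are given in Appendix~\ref{app:constants}. The benchmark is the
\emph{pivotal index}
\begin{equation}\label{eq:pivot}
  k_n=\max\Big\{k\geq\ell_n:\ k^\delta\leq n\ \text{ and }\
      \sqrt k\,\env(n/k^\delta)\leq\gamma r_n\Big\}\,,
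\end{equation}
where the requirement $k^\delta\leq n$ just says that $\env(n/k^\delta)$ is
defined. Call an index $k\in\{\ell_n,\ldots,n-1\}$ \emph{eligible} if
\begin{equation}\label{eq:test}
  |\hill(i)-\hill(k)|\leq\frac{r_n(\delta)\,\hill(i)}{\sqrt i}
  \qquad\text{for all }i\in\{\ell_n,\ldots,k\}\,.
\end{equation}
The selected index $\hk$ is the largest eligible index.

\begin{thm}\label{thm:main}
Assume that \eqref{eq:calib} holds and that the set in \eqref{eq:pivot} is not
empty. Then, with probability at least $1-2\delta$, we have $\hk\geq k_n$ and
\begin{equation}\label{eq:oracle}
  \big|\hill(\hk)-\gamma\big|
  \;\leq\;\big|\hill(k_n)-\gamma\big|\Big(1+\frac{r_n(\delta)}{\sqrt{k_n}}\Big)
        +\frac{\gamma\,r_n(\delta)}{\sqrt{k_n}}
  \;\leq\;\frac{2\gamma\,r_n(\delta)}{\sqrt{k_n}}\,.
\end{equation}
\end{thm}

\begin{rem}
Theorem~3.8 of \citet{BT15} asserts, for $2/n<\delta<1/4$, the first inequality
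in \eqref{eq:oracle} with probability larger than $1-3\delta$. It asserts the
final bound, multiplied by $1+\alpha(\delta,n)$ for an explicit
$\alpha(\delta,n)>0$, with probability larger than $1-4\delta$. Both assertions
are contained in Theorem~\ref{thm:main}.
\end{rem}

\begin{rem}
In the displayed definition of $\hk$ in \citet{BT15}, the index $i$ runs up to
$n$. Their proof, their Figure~2 and their simulations all use $i\leq k$, as we
do. Under the literal reading, any selected index still passes the test at
$i=k_n$, so the proof below gives \eqref{eq:oracle} for it as well.
\end{rem}

A power bound on the envelope turns the oracle inequality into a rate.

\begin{cor}\label{cor:rate}
In the setting of Theorem~\ref{thm:main}, suppose that $\env(t)\leq Ct^\rho$ for
all $t>1$, where $C>0$ and $\rho<0$, and that $n/\ln\ln n>4\gamma^2/C^2$. Then,
with probability at least $1-2\delta$,
\[
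  \big|\hill(\hk)-\gamma\big|\leq\kappa_\delta\,C^{1/(1+2|\rho|)}
  \Big(\frac{\gamma^2\ln\ln n}{n}\Big)^{|\rho|/(1+2|\rho|)}\,,
\]
where $\kappa_\delta$ depends only on $\delta$ and on the constants $c_1,c_1'$.
\end{cor}

\begin{rem}
This recovers Corollary~3.12 of \citet{BT15}, whose proof takes $n$ sufficiently
large. Some condition linking $n$ and $\gamma$ is unavoidable: for a pure Pareto
distribution and fixed $n$, the error is proportional to $\gamma$, while the
bound is sublinear in $\gamma$.
\end{rem}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:compare}}

By the von Mises condition,
$\ln U(\mathe^y)=\ln c+\gamma y+\int_0^y\eta(\mathe^u)\,\mathd u$. Hence, for
$j\leq k$,
\[
  \Big|j\ln\frac{X_{(j)}}{X_{(j+1)}}-\gamma E_j\Big|
  =\Big|j\int_{Y_{(j+1)}}^{Y_{(j)}}\eta(\mathe^u)\,\mathd u\Big|
  \leq\env\big(\mathe^{Y_{(k+1)}}\big)E_j\,.
\]
Sum over $j\leq i$ and divide by $i$. \qed

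\subsection{Proof of Lemma~\ref{lem:walk}}

For $|\lambda|\leq1/2$,
\[
  \ln\EXP\mathe^{\lambda(E_1-1)}=-\lambda-\ln(1-\lambda)
  =\sum_{p\geq2}\frac{\lambda^p}{p}
  \leq\frac{\lambda^2}{2(1-|\lambda|)}\leq\lambda^2\,,
\]
so $M_i=\exp(\lambda(S_i-i)-\lambda^2i)$ is a supermartingale with $M_0=1$. Let
$\Lambda=\{2^{-j}:1\leq j\leq\lfloor\log_2n\rfloor\}$. Apply \eqref{eq:ville}
with $a=\mathe^x$ to each element of $\Lambda\cup(-\Lambda)$. Outside an event
of probability at most $2\mathe^{-x}\log_2n=\delta$,
\[
  |S_i-i|\leq\lambda i+\frac{x}{\lambda}
  \qquad\text{for all }i\leq n\text{ and all }\lambda\in\Lambda\,.
\]
The intervals $[\lambda/\sqrt2,\lambda\sqrt2]$, $\lambda\in\Lambda$, cover
$[\sqrt2/n,1/\sqrt2]$. Since $x\geq1$, this range contains $\sqrt{x/i}$ whenever
$2x\leq i\leq n$. For such an $i$ we can thus pick $\lambda=t\sqrt{x/i}$ in
$\Lambda$ with $1/\sqrt2\leq t\leq\sqrt2$. This gives
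\[
  |S_i-i|\leq\Big(t+\frac1t\Big)\sqrt{ix}\leq\frac{3}{\sqrt2}\sqrt{ix}
  =\frac34\sqrt{8ix}\,,
\]
which is the claim. \qed

\subsection{Proof of Lemma~\ref{lem:threshold}}

Write $\mu=k^\delta$, $L=\ln(1/\delta)$ and $d=\mu-k=\sqrt{2kL}+2L$. Then
$d(d-2L)\geq2kL$, that is, $d^2\geq2\mu L$. The number $B$ of indices $j\leq n$
with $\mathe^{Y_{(j)}}\geq n/\mu$ is binomial with parameters $n$ and $\mu/n$.
Moreover, $\mathe^{Y_{(k+1)}}<n/\mu$ if and only if $B\leq k$. With
$\lambda=d/\mu$,
\[
  \PROB\{B\leq k\}\leq\mathe^{\lambda k}\,\EXP\mathe^{-\lambda B}
  \leq\mathe^{\lambda k+\mu(\mathe^{-\lambda}-1)}
  \leq\mathe^{-\lambda d+\mu\lambda^2/2}=\mathe^{-d^2/(2\mu)}\,,
\]
and the right-hand side is at most $\delta$. \qed

\subsection{Proof of Proposition~\ref{prp:band}}

The conclusions of Lemmas~\ref{lem:walk} and~\ref{lem:threshold} hold together
with probability at least $1-2\delta$. Suppose that they do, let
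$\ell\leq i\leq k$, and put $z=\frac34\sqrt{8x}$. Then
$|S_i/i-1|\leq z/\sqrt i$ and
$\env(\mathe^{Y_{(k+1)}})\leq\env(n/k^\delta)\leq\gamma r/\sqrt i$. By
Lemma~\ref{lem:compare},
\[
  |\hill(i)-\gamma|
  \leq\gamma\Big|\frac{S_i}{i}-1\Big|+\frac{\gamma r}{\sqrt i}\,\frac{S_i}{i}
  \leq\frac{\gamma}{\sqrt i}\Big(z+r+\frac{rz}{\sqrt\ell}\Big)\,,
\]
and the last bracket equals $w$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Define $w$ as in Proposition~\ref{prp:band}, with $r=r_n$ and $\ell=\ell_n$.
Since $x=\ln\log_2n+\ln(2/\delta)$ and $c_1\geq\sqrt8$, we have
$\sqrt{8x}\leq\xi_n+\sqrt{8\ln(2/\delta)}$. It follows that
$w\leq r_n+\frac34\zbar$ and that $r_n\leq\sqrt{2x}\leq\frac12\zbar$, whence
$w\leq\frac56(r_n+\zbar)$. By \eqref{eq:calib} and the definition of
$r_n(\delta)$,
\begin{equation}\label{eq:two}
  w\leq\tfrac34\sqrt{\ell_n}\qquad\text{and}\qquad 8w\leq r_n(\delta)\,.
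\end{equation}
These are the only properties of the tuning that we need. The first one implies
$\ell_n\geq8x$, so Proposition~\ref{prp:band} applies with $k=k_n$. Thus, with
probability at least $1-2\delta$,
\begin{equation}\label{eq:event}
  |\hill(i)-\gamma|\leq\frac{\gamma w}{\sqrt i}\leq\frac{3\gamma}{4}
  \qquad\text{for all }i\in\{\ell_n,\ldots,k_n\}\,.
\end{equation}

On this event we conclude by Lepski's deterministic argument, as \citet{BT15}
do. For $\ell_n\leq i\leq k_n$, we have $\gamma\leq4\hill(i)$, and therefore
\[
  |\hill(i)-\hill(k_n)|\leq\frac{2\gamma w}{\sqrt i}
  \leq\frac{8w\,\hill(i)}{\sqrt i}\leq\frac{r_n(\delta)\,\hill(i)}{\sqrt i}\,.
\]
So $k_n$ is eligible and $\hk\geq k_n$. Now \eqref{eq:test}, with $k=\hk$ and
$i=k_n$, gives
\[
  |\hill(\hk)-\gamma|
  \leq|\hill(k_n)-\gamma|+\frac{r_n(\delta)\,\hill(k_n)}{\sqrt{k_n}}
  \leq|\hill(k_n)-\gamma|\Big(1+\frac{r_n(\delta)}{\sqrt{k_n}}\Big)
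      +\frac{\gamma\,r_n(\delta)}{\sqrt{k_n}}\,.
\]
By \eqref{eq:event} and \eqref{eq:two}, the right-hand side is at most
\[
  \frac{\gamma}{\sqrt{k_n}}\Big(w+\frac34r_n(\delta)+r_n(\delta)\Big)
  \leq\frac{15}{8}\,\frac{\gamma\,r_n(\delta)}{\sqrt{k_n}}\,.
\]
This proves \eqref{eq:oracle}. \qed

\subsection{Proof of Corollary~\ref{cor:rate}}

Let $m>0$ be the solution of $C\sqrt m\,(2m/n)^{|\rho|}=\gamma r_n$. The
condition on $n$ reads $\gamma r_n<C\sqrt{n/2}$, so $m<n/2$. We claim that
$k_n\geq m/2$. This is clear if $m<\ell_n$. Otherwise $k=\lfloor m\rfloor$
satisfies $k\geq\ell_n\geq8x\geq8\ln(1/\delta)$, so that $k^\delta\leq2k<n$ and
\[
  \sqrt k\,\env(n/k^\delta)\leq C\sqrt m\,(2m/n)^{|\rho|}=\gamma r_n\,.
\]
Hence $k_n\geq k\geq m/2$, as claimed. The bound of Theorem~\ref{thm:main} is
therefore at most
\[
  \sqrt8\;\frac{r_n(\delta)}{r_n}\,\frac{\gamma r_n}{\sqrt m}
  =\sqrt8\;\frac{r_n(\delta)}{r_n}\,C^{1/(1+2|\rho|)}
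   \Big(\frac{4\gamma^2\ln\ln n}{n}\Big)^{|\rho|/(1+2|\rho|)}\,.
\]
Here $4^{|\rho|/(1+2|\rho|)}\leq2$. Finally, $1\leq r_n\leq\sqrt{\ell_n}$ and
$\ln\log_2n\leq r_n^2$, so
\[
  \frac{r_n(\delta)}{r_n}
  \leq10+40\Big(c_1+c_1'+\sqrt{8\ln(2/\delta)}+\ln(2/\delta)\Big)\,,
\]
which depends only on $\delta$, $c_1$ and $c_1'$. \qed

\appendix

\section{Calibration of the constants}
\label{app:constants}

We check that a single value of $c_2$ ensures \eqref{eq:calib} over the whole
range $n>1000$, $2/n<\delta<1/4$ considered by \citet{BT15}. Let
$u=\sqrt{\ln n}$ and $c_2\geq100$. Then $u\geq2$, $\ln(2/\delta)\leq u^2$ and
$\sqrt{\ell_n}\geq10u$. From $\log_2n\leq\sqrt n$ we get
$\ln\log_2n\leq u^2/2$ and $r_n\leq u$. Consequently,
\[
  r_n+\zbar\leq
  \Big(1+1.3\Big(\frac{c_1}{\sqrt2}+\frac{c_1'}{2}+3.1\Big)\Big)u\,.
\]
For $(c_1,c_1')=(\sqrt8,0)$ the right-hand side equals $7.63\,u$, and $c_2=100$
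is enough. For $(c_1,c_1')=(4,34)$ it is smaller than $31u$, and $c_2=1200$ is
enough.

\end{document}
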